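# Weighted Pfaffian Parities: Optimization and Counting in Time Nearly Linear in the Number of Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoya–Oki (2019) showed that the minimum-weight parity bases of a $2r\times 2n$ Pfaffian parity can be counted in $O(n^3r)$ time. This is also the time that the algorithm of Iwata–Kobayashi needs to find one such base. We present a deterministic algorithm that performs both tasks in $O(nr^{2.53}+nr^2\log n)$ time, over any field and for arbitrary real weights. The optimization part applies to every linear matroid parity. We also disprove a conjecture that Matoya–Oki proposed as a way to faster counting.

**Keywords:** linear matroid parity, Pfaffian, blossom algorithm, counting algorithm

## 1 Introduction

Let $A$ be a $2r\times 2n$ matrix over a field $\mathbb K$, with $n\ge r$, whose columns are partitioned into a set $L$ of pairs, called *lines*. A *parity base* is a set of lines whose columns form a base. For a weight $w\colon L\to\mathbb R$, put
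$$\Phi(z)=\sum_{B}\det A[B]\prod_{\ell\in B}z_\ell ,$$
where $B$ ranges over the minimum-weight parity bases. Extending the Pfaffian pairs of Webb [13], Matoya–Oki [9] called $(A,L)$ *Pfaffian* if all parity bases have the same determinant. In this case $\Phi(\mathbf 1)$ gives the number of minimum-weight parity bases modulo $\operatorname{ch}(\mathbb K)$. Examples include perfect matchings of Pfaffian graphs and spanning hypertrees of 3-Pfaffian hypergraphs.

Matoya–Oki count minimum-weight solutions in $O(nr^\omega+nr\log n)$ time for Pfaffian pairs, where $\omega$ is the matrix multiplication exponent, and in $O(n^3r)$ time for Pfaffian parities [9, Theorems 1.2 and 1.3]. The latter bound comes from the weighted linear matroid parity algorithm of Iwata–Kobayashi [7]. Pap [11] independently obtained another polynomial-time algorithm, and the randomized algorithms of [1, 2] are pseudo-polynomial. For the unweighted problem, Hamada–Iwata [5] recently improved the $O(nr^\omega)$ bound of Gabow–Stallmann [4] to $O(nr^2)$. We know of no improvement on $O(n^3r)$ for general weights.

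### 1.1 Structural Results

We certify optimality by elementary column operations inside a laminar family of line sets, together with a greedy base of the transformed matrix (Section 2). In contrast to [7], a blossom needs no auxiliary row or column. Apart from pivoting, each step either changes one entry of the fundamental matrix or adds a multiple of one distinguished row or column to another. This allows the steps to be batched.

The alternating tree and the shrinking and expanding of blossoms follow Edmonds [3]. The auxiliary unit columns and the elimination at the tips of a blossom go back to Gabow–Stallmann [4]. The use of column potentials with a greedy base is from Iwata–Kobayashi [7]. Counting through tight entries follows Murota [10] and Matoya–Oki [9].

In the Appendix we disprove the conjecture at the end of [9].

### 1.2 Algorithmic Results

Let $\mu$ be the least number such that an $r\times r^\mu$ matrix and an $r^\mu\times r$ matrix can be multiplied with $O(r^{1+2\mu+\varepsilon})$ operations for every $\varepsilon>0$. It holds $1/2\le\mu<0.5286$ [8].

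**Theorem 1.1.** *For any $(A,L)$ and $w$, we can find a minimum-weight parity base, or decide that there is no parity base, in deterministic $O(nr^{2+\mu+\varepsilon}+nr^2\log n)$ time. In particular, $O(nr^{2.53}+nr^2\log n)$ time suffices.*

**Theorem 1.2.** *For any $z\in\mathbb K^L$, we can compute $\Phi(z)$ in the same time. In particular, we can count the minimum-weight parity bases of a Pfaffian parity modulo $\operatorname{ch}(\mathbb K)$ in this time.*

These bounds improve $O(n^3r)$ by a factor of $\Omega(n^{0.47})$ for all $n\ge r$. Without fast matrix multiplication, the time is $O(nr^3+nr^2\log n)$.

As in [7, 9], an operation on $\mathbb K$ or on weights has unit cost. Our tie-breaking rule appends $O(n)$ bits to the weights, so these are not bounds on bit complexity. We do not reach the bound $O(nr^\omega+nr\log n)$ known for pairs, because our algorithm chooses its matrix queries adaptively between updates.

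### 1.3 Organization

Section 2 introduces the dual structure. Section 3 describes the search and proves its validity. Section 4 proves the two theorems.

## 2 Classes and States

### 2.1 Preliminaries

We identify a set of lines with its incidence vector and, inside a determinant, with its set of columns. We write $S\triangle u$ for $S\triangle\{u\}$.

Number the lines $\ell_1,\dots,\ell_n$ and replace $w(\ell_j)$ by $(w(\ell_j),5^j)\in\mathbb R\times\mathbb Q$, ordered lexicographically. The first coordinate is the *real part*. An optimum for the new weight is optimal for the old one, and
$$w(\chi)\neq0\quad\text{for every nonzero }\chi\in\{-4,\dots,4\}^L. \tag{2.1}$$

Let $X$ be a matrix with a base $D$. Its columns are called *elements*, and those in $D$ are *basic*. For basic $u$ and nonbasic $v$, let $C(u,v)=C(v,u)$ be the $(u,v)$ entry of $X[D]^{-1}X$. Put $C(u,v)=0$ if $u$ and $v$ are on the same side. We call $C(u,\cdot)$ the *vector* of $u$. The set $D\triangle P$ is a base if and only if the submatrix $C[P]$ is nonsingular.

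Given element weights $\phi$, define the *potential* $p(u)$ as $-\phi(u)$ for basic $u$ and as $\phi(u)$ otherwise. Then $\phi(D\triangle P)=\phi(D)+p(P)$. The *slack* of $(u,v)$ is $p(u)+p(v)$. The base $D$ is *minimum* (of minimum weight) if and only if every nonzero entry has nonnegative slack. A nonzero entry of slack zero is *tight*. For minimum $D$ we use two standard facts.

- **(F1)** If $p(P)=0$, then $\det C[P]$ depends only on tight entries. If it is nonzero, the tight entries contain a perfect matching of $P$. The converse holds when the matching is unique.
- **(F2)** Adding a multiple of a column to a column of no smaller weight preserves the minimum weight of a base. Under such an operation that keeps $D$ a base, and under a pivot on a tight entry, the new tight entries are computed from the old tight entries alone.

### 2.2 Classes

We partition $L$ into *classes* and perform column operations only within a class. Let $E_H$ be the set of the $2|H|$ elements of a class $H$, and let $T_H$ be the product of the operations applied to them. Put
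$$f_H(S,J)=\det T_H^{-1}[S,J]\qquad(S\subseteq E_H,\ J\subseteq H),$$
which is zero unless $|S|=2|J|$.

A class carries a *core* $Z_H\subseteq E_H$ of odd size, a *floor* $\check y_H$, a *dual value* $y_H\ge\check y_H$, and a *route* $J_u\subseteq H$ for each $u\in E_H$. With $\pi(u)=w(J_u)$, we require the following.

- **(C1)** The routes are pairwise distinct, and $f_H(Z_H\triangle u,J_u)\ne0$ for all $u$.
- **(C2)** If $f_H(S,J)\ne0$, then $w(J)\ge y+\sum_{u\in S\triangle Z_H}(\pi(u)-y)$ for all $y\ge\check y_H$.

The right-hand side in (C2) is nonincreasing in $y$, since $|S\triangle Z_H|$ is odd. The class is *strict* if $y_H>\check y_H$. A line $\ell=\{a,\bar a\}$ is a class with core $\{a\}$, routes $J_a=\varnothing$ and $J_{\bar a}=\{\ell\}$, and floor $-\infty$.

Define $\phi(u)=y_H-\pi(u)$ for $u\in Z_H$ and $\phi(u)=\pi(u)-y_H$ for $u\in E_H\setminus Z_H$. For every $x\in E_H$, condition (C2) at $y_H$ reads
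$$f_H(S,J)\ne0\ \Longrightarrow\ w(J)-\pi(x)\ge\phi(S)-\phi(Z_H\triangle x). \tag{2.2}$$
The inequality is strict if $H$ is strict and $|S\triangle Z_H|\ge3$.

Let $X$ be any matrix consisting of the elements of some classes and of further *free* elements with arbitrary weights. Let $\hat X$ be obtained by undoing all $T_H$. For a set $Y$ of free elements, the Cauchy–Binet formula gives
$$\det\hat X[Y\cup J]=\sum_S\pm\det X[Y\cup S]\prod_Hf_H(S\cap E_H,J\cap H). \tag{2.3}$$

**Lemma 2.1.** *Suppose that all these classes are strict, and take $x_H\in E_H$ for each of them. Suppose that $S_0=Y\cup\bigcup_H(Z_H\triangle x_H)$ has the size and the weight of a minimum base of $X$. Then $S_0$ is a base of $X$ if and only if $Y\cup\bigcup_HJ_{x_H}$ is a base of $\hat X$.*

*Proof.* Take $J=\bigcup_HJ_{x_H}$ in (2.3). For a nonzero term, (2.2) gives $\phi(S\cap E_H)\le\phi(Z_H\triangle x_H)$ for all $H$. Minimality forces equality. By strictness, $S\cap E_H=Z_H\triangle x$ for some $x$ with $\pi(x)=\pi(x_H)$. Then $x=x_H$ by (C1) and (2.1). So only $S_0$ can contribute, and its factors $f_H$ are nonzero. ∎

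A *shear* adds a multiple of a column $u\in Z_H$ to a column $u'\in E_H\setminus Z_H$. Shears of one class commute.

**Lemma 2.2.** *A shear preserves (C2) if $\pi(u)+\pi(u')\ge2\check y_H$. It also preserves (C1) if this inequality is strict.*

*Proof.* The value $f_H(S,J)$ changes only if $u,u'\notin S\triangle Z_H$. It then changes by a multiple of $f_H(S\triangle\{u,u'\},J)$. The bound in (C2) at $\check y_H$ for the latter set exceeds that for $S$ by $\pi(u)+\pi(u')-2\check y_H$. Both claims follow. For a line, $f_H$ does not change at all. ∎

### 2.3 States

We append the $2r$ unit columns to $A$ as free elements, called *sources*. They will be deleted two at a time. A *state* consists of a partition into classes, weights of the remaining sources, and a minimum base $D$ that contains these sources and satisfies
$$D\cap E_H=Z_H\triangle b_H$$
for every class $H$. The element $b_H$ is the *bud* of $H$. Thus
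$$p(b_H)=y_H-\pi(b_H),\qquad p(u)=\pi(u)-y_H\quad(u\in E_H,\ u\ne b_H). \tag{2.4}$$

A shear keeps $D$ a base. If it does not involve the bud, it changes the single entry $C(u,u')$. Otherwise it adds a multiple of the vector of the bud to the vector of the other element. We perform a shear only when $\pi(u)+\pi(u')=2y_H$, that is, $\phi(u)=\phi(u')$. So $D$ stays minimum by (F2).

Initially every line is a class with dual value $0$, and $D$ is the set of sources. Each source has potential $\Lambda=(1+2\sum_\ell|w(\ell)|,\,0)$, where the sum uses the original weights.

**Lemma 2.3.** *In any state, every parity base $J$ satisfies*
$$w(J)\ge\sum_H\pi(b_H)-\sum_{t\ \mathrm{source}}p(t).$$
*If no source remains and all classes are strict, then $J^*=\bigcup_HJ_{b_H}$ is a minimum-weight parity base.*

*Proof.* Choose a nonzero term of (2.3) with $Y=\varnothing$. Sum (2.2) with $x=b_H$ over all classes and use $\phi(S)\ge\phi(D)$. This gives the inequality. In the second claim, $J^*$ is a base by Lemma 2.1, and it attains the bound. ∎

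## 3 The Search

The algorithm has $r$ *phases*. Each phase chooses a source $s$ and lowers $p(s)$ until $s$ and another source can be deleted. The other sources keep the potential $\Lambda$. A value of $p(s)$ is called an *instant*.

### 3.1 Search Trees

An *alternating path* is a sequence $v_0,x_1,v_1,\dots,x_j,v_j$ in which every $(v_{i-1},x_i)$ is tight and the pairs $\{x_i,v_i\}$ lie in distinct classes. Each pair must consist of the bud $b_i$ and another element $c_i$. The *vector* of the path is $\delta=\sum_i(J_{c_i}-J_{b_i})$. By (2.4),
$$p(v_j)=p(v_0)+w(\delta). \tag{3.1}$$
By (C1), $\delta$ determines the classes and the pairs on the path.

The source $s$ is *outer*. A *labeled* class has an *entrance* $x$, joined by a tight entry to an outer element of another class or to $s$. This element is the *parent* of $x$, and $x$ is its *child*. There are two labels.

- If $x$ is the bud, the class is *even*. Its bud is *inner* and its other elements are outer.
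- Otherwise the class is *odd*. Its bud is outer and its other elements are inner.

Following parents always leads to $s$. So every outer element $u$ ends an alternating path from $s$, its *root path*, whose vector we denote by $\delta_u$.

Suppose that a tight entry joins two outer elements, and let $v$ be the last outer element common to their root paths. The entry and the two paths form a closed walk
$$v,\ x_1,v_1,\ \dots,\ x_k,v_k,\ v, \tag{3.2}$$
called its *cycle*. Its classes are distinct, except that the first and the last may coincide. In that case $x_1=v_k$ is the bud and $v_1\ne x_k$. We call $v$ the *stem* and $x_1,v_k$ the *tips*, and we orient the walk so that $x_1$ is inner.

> **Algorithm 1 (one phase).** Remove all labels and choose $s$. Repeatedly execute the first applicable step.
>
> 1. If an odd class is not strict, **Expand** it.
> 2. If a tight entry joins two outer elements, **Clear** it if its cycle has one class, and **Shrink** the cycle otherwise.
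> 3. If a tight entry joins an outer element to an unlabeled element $x$, do the following. If $x$ is in a class, **Grow**: label the class with entrance $x$. If $x$ is a source, **Augment**: pivot along the root path extended by $x$, delete $s$ and $x$, and end the phase.
> 4. **Advance**: decrease $p(s)$ and the dual values of odd classes by $\epsilon$, and increase those of even classes by $\epsilon$. Take the largest $\epsilon$ that keeps $D$ minimum and $y_H\ge\check y_H$. If there is no bound on $\epsilon$, report that no parity base exists.

An Advance lowers outer potentials and raises inner ones by $\epsilon$, and $\epsilon>0$ because Steps 1–3 do not apply.

A *signature* of an instant is a vector $\chi\in\{-2,\dots,2\}^L$ with $w(\chi)=-2p(s)$. By (2.1), an instant has at most one signature. Its *odd support* is the set of lines on which $\chi$ is odd.

**Lemma 3.1.**

1. *Alternating paths from $s$ with different vectors end at different potentials. In particular, distinct outer elements have distinct potentials.*
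2. *If a tight entry joins outer elements $u$ and $u'$, then $\delta_u+\delta_{u'}$ is the signature. Its odd support meets exactly the classes of the cycle.*
3. *No Augment occurs at an instant that has a signature.*

*Proof.* The first claim follows from (2.1) and (3.1). The vector $\delta_u$ determines the last class of the root path and its pair, hence $u$.

For the second claim, apply (3.1) to $p(u)+p(u')=0$. Outside the cycle, $\delta_u+\delta_{u'}$ is even. On each class of the cycle it is congruent modulo 2 to the sum of two different routes.

An Augment requires $p(s)+w(\delta_v)+\Lambda=0$ for an outer $v$. A signature $\chi$ would then give $2\Lambda=w(\chi-2\delta_v)$, contrary to the choice of $\Lambda$. ∎

### 3.2 Clearing

If the cycle has one class, there are two cases.

- Both ends of the entry are non-bud elements of an even class. We make the entry zero by a shear.
- One end is the stem $v$. Then the two tips are the bud $b$ and another element $t$, on the same side and with equal potentials. We make $C(v,t)$ zero by adding a multiple of $C(b,\cdot)$ to $C(t,\cdot)$. The class is labeled even with entrance $b$, and $t$ takes over the children of the outer tip.

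We call the second operation a *tip operation*. If the class was odd, we also call it a *switch*. By (2.4), both operations are shears with $\pi(u)+\pi(u')=2y_H$.

### 3.3 Shrinking

Suppose that the cycle (3.2) has at least two classes, all strict. We replace them by their union $H$, a *blossom*, and remember them with their current data as its *subclasses*. Put $b_H=b=x_1$ and $Z_H=(D\cap E_H)\triangle b$. Let $J_b$ be the union of the routes of the old buds.

For $u\in E_H\setminus\{b\}$, walk along (3.2) from $v$ in the direction that enters the subclass of $u$ at its bud. If $u$ is itself that bud, take the opposite direction. On entering the subclass, end with $u$. This gives an alternating path $P_u$, and we let $J_u$ be $J_b$ plus its vector.

Put $y_H=\check y_H=\pi(b)+p(b)$. By (3.1), we have $\pi(u)-\pi(b)=p(u)+p(b)$, so all potentials are unchanged. Label $H$ even with parent $v$. Finally, clear all tight entries inside $E_H$ and all tight entries between $v$ and $E_H\setminus\{b\}$.

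**Lemma 3.2.** *The resulting blossom satisfies (C1) and (C2).*

*Proof.* We first show that the routes are distinct. Clearly $J_u\neq J_b$ for $u\ne b$. Suppose $J_u=J_{u'}$ with $u\neq u'$. Then $P_u$ and $P_{u'}$ use the same subclasses and pairs. So they run in opposite directions and each visits all subclasses. If the first and last subclasses of (3.2) coincide, the paths use different pairs there. Otherwise they end at $v_k$ and at $x_1=b$. Both cases are contradictions.

Hence $p(b)+p(u)\ne0$ for $u\ne b$, and no tight entry inside $E_H$ involves $b$. So the final clearing consists of shears as in Section 3.2.

Before this clearing, $f_H$ is a product over the subclasses. Summing their inequalities (2.2) gives (C2) for $H$, and Lemma 2.2 preserves it.

It remains to show $f_H(Z_H\triangle u,J_u)\ne0$. Let $u\ne b$. Form a test matrix $\Xi$ whose fundamental matrix consists of the tight entries on $E_H\cup\{v\}$ before the clearing, and of a new element $\tau$ with a single tight entry $(u,\tau)$. Regard $v$ and $\tau$ as free.

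We claim that $P_u\cup\{\tau\}$ has a unique tight perfect matching. Prefix $P_u$ with the root path of $v$. By Lemma 3.1, the elements of $P_u$ in the positions $v_0,v_1,\dots$ have distinct potentials. If a tight entry joins two of them, the sum of their vectors is the signature. The signature is nonzero on the subclass of $u$, so one of the two is $u$. But $u$ must be matched to $\tau$. Hence the others are matched to elements in the positions $x_1,x_2,\dots$, and the potentials force the matching.

Let $Y$ be the free part of the base obtained by exchanging along $P_u\cup\{\tau\}$. By (F1) and Lemma 2.1 for the subclasses, $Y\cup J_u$ is a base of $\hat\Xi$. Now apply the clearing shears to $\Xi$. Only the entries $(v,b)$ and $(u,\tau)$ remain, so the only base with free part $Y$ is $Y\cup(Z_H\triangle u)$. Then (2.3) gives $f_H(Z_H\triangle u,J_u)\neq0$.

For $u=b$, use the same argument without $\tau$ and with the empty path. ∎

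We record a formula for the floor. If $\chi$ is the signature at the Shrink, then
$$2\check y_H=w(\psi),\qquad \psi=2J_b+\chi-2\delta_v. \tag{3.3}$$
The vector $\psi$ vanishes outside $H$. On each subclass it is the sum of two different routes.

### 3.4 Expanding

Let $H$ be an odd blossom that has reached its floor in the last Advance. Let $b$, $x$ and $v$ be its bud, its entrance and the parent of $x$. From $p(v)+p(x)=0$ and (3.3), the instant has the signature $2\delta_v+2J_x-\psi$. Hence
$$\text{the odd support lies in $H$ and meets every subclass of $H$.} \tag{3.4}$$
In particular, only one blossom is expanded at an instant.

Write $J_b=\bigcup_iJ_{b_i}$ and $J_x=\bigcup_iJ_{x_i}$ in terms of routes of the subclasses $H_i$. The Expand proceeds as follows.

1. Adjoin a temporary free element $\rho$ whose only nonzero entry is a tight entry $(b,\rho)$.
2. Undo all shears of $H$, including those of its Shrink, and restore the subclasses with their remembered data.
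3. Pivot inside $E_H$ so that the $b_i$ become the buds.
4. Find an alternating path from $v$ through the subclasses with $x_i\ne b_i$ that ends at an element $u^*$ with $(u^*,\rho)$ tight. Label these subclasses along the path, give the children of $b$ to $u^*$, and delete $\rho$.

**Lemma 3.3.** *These steps can be carried out, and they yield a state and a search tree.*

*Proof.* Regard all elements outside $H$ as free. During the last Advance, $H$ was strict, and both $D$ and $D\triangle\{v,x,b,\rho\}$ were minimum bases. Lemma 2.1 shows that their free parts, joined with $J_b$ and $J_x$ respectively, are bases of $\hat X$.

Every shear of $H$ has $\pi(u)+\pi(u')\ge2\check y_H$. So undoing it now preserves the minimum weight by (F2). The elements of $H$ have the same weights as at its Shrink. Therefore $Z_H\triangle b$ and $\bigcup_i(Z_{H_i}\triangle b_i)$ have equal weight, and likewise for $x$. The subclasses are strict, so Lemma 2.1 applies to them. It shows that the set $D'$ required in step 3 is a minimum base, and so is $D'\triangle P$ for
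$$P=\{v,\rho\}\cup\bigcup_{x_i\ne b_i}\{b_i,x_i\}.$$

By (F1), $P$ has a tight perfect matching. Together with the pairs $\{b_i,x_i\}$, it forms a path from $v$ to $\rho$ and possibly some cycles. A cycle would give $\sum w(J_{x_i}-J_{b_i})=0$ over its subclasses, contrary to (2.1). So the path in step 4 exists.

Let $z$ be an entrance outside $H$. It has no tight entry to an inner element of $H$, since such slacks increased in the last Advance. If it has a tight entry to $b$, then $b$ is its parent by Lemma 3.1.

- If $z$ is not a child of $b$, its tight entries are unchanged by (F2).
- If $z$ is a child of $b$, its tight entries on $E_H$ are a nonzero multiple of those of $\rho$, and they remain so. Thus $(u^*,z)$ is tight. ∎

### 3.5 Validity

It remains to check that a tip operation does not disconnect the tree.

**Lemma 3.4.** *After a tip operation, including one inside a Shrink, every child of the formerly outer tip that lies outside the class has a tight entry to $t$.*

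*Proof.* Let $v$ be the stem, $x$ the inner element and $u$ the formerly outer element of the operation, and let $z$ be such a child of $u$. The element $x$ lies on the root path of $u$. Indeed, in a Shrink with two distinct inner tips, $t$ is the second tip, and there is nothing to prove. The new entry $C(t,z)$ is a nonzero multiple of
$$d=C(v,x)C(z,u)-C(v,u)C(z,x).$$

The signature determines the class of a tip operation, hence its stem. So there is at most one tip operation at an instant. It follows that $z$ was not attached by a Grow at this instant, because the tight entry $(v,u)$ would have had priority.

Suppose that no Expand occurred at this instant. Then $x$ and $z$ were inner during the last Advance, so their slack was negative before it. Hence $C(z,x)=0$ and $d\ne0$.

Suppose that a blossom $H$ was expanded. By (3.4) and Lemma 3.1, the operation belongs to a Shrink of exactly the subclasses of $H$. Its stem $v$ is the old parent, and $z$ was a child of the old bud. Before the Expand, the tight vectors of $v$ and $z$ on $E_H$ were linearly independent: that of $z$ was supported on the bud, while that of $v$ was nonzero at the entrance. The Expand transforms both by the same invertible linear map. They are now supported on $\{x,u\}$, because the non-bud elements of a class have distinct potentials. Hence $d\ne0$. ∎

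**Proposition 3.5.** *Algorithm 1 maintains a state and a search tree. All classes are strict, except an odd blossom about to be expanded and a blossom created at the current instant. A report of infeasibility is correct, and after $r$ phases $J^*$ is a minimum-weight parity base.*

*Proof.* We use induction on the steps. An Expand comes first at its instant and leaves all classes strict. After a Shrink, the odd support lies in the new blossom. By Lemma 3.1, any further tight entry between outer elements would be one that the Shrink has cleared, and no Augment can occur. So only Grow steps precede the next Advance, which makes the new blossom strict. Hence every Shrink, Augment and separate Clear finds all classes strict, and Lemmas 2.2 and 3.2–3.4 apply.

At an Augment, no tight entry joins two outer elements, and the outer potentials are distinct. So the path has a unique tight perfect matching. By (F1), exchanging along it gives a minimum base, in which the elements $c_i$ are the new buds.

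An unbounded Advance makes the lower bound in Lemma 2.3 unbounded, so no parity base exists. After $r$ phases no source remains, and Lemma 2.3 applies. ∎

Termination follows from the counts in the next section.

## 4 Algorithms

### 4.1 Number of Steps

Within a phase, an even class stays even until it is absorbed into a larger even class. Hence only blossoms from earlier phases are expanded, and each class is labeled at most once. The classes and their nested subclasses form a laminar family on $L$. So a phase has $O(n)$ Grow, Shrink, Expand and switch steps. We call them *structural steps*. We show that few of them are expensive.

Call a class *light* if it has no basic element.

**Lemma 4.1.** *The core of a blossom has at least three elements. In particular, every light class is a line.*

*Proof.* Since $|Z_H\triangle u|=2|J_u|$, the claim says that all routes are nonempty. This is inherited from any subclass that is a blossom. If all subclasses are lines, they are alternately basic and nonbasic along (3.2), and the two tips are on the same side. So $k\ge3$ is odd. If the tips are basic, at least two lines are basic and $|Z_H|\ge4-1$. Otherwise $|Z_H|\ge2+1$. ∎

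A Shrink is *minor* if exactly one subclass $G$ is not light, $G$ is even, and its bud is a tip. We then choose this tip as $x_1$. The blossom inherits the bud, the core, the dual value and the routes of $G$, and it has at most two further lines. An Expand is *minor* if it undoes a minor Shrink and the current bud lies in $G$. It needs no pivot. All other Shrink and Expand steps are *major*.

**Lemma 4.2.** *Over all phases, the following hold.*

1. *The major steps involve $O(r^2)$ subclasses in total, and there are $O(r^2)$ pivots.*
2. *It happens $O(r^2)$ times that a basic element becomes outer.*

*Proof.* A basic element of an even class stays basic, and stays in an even class, until the phase ends.

Light classes are never adjacent on a cycle. So a Shrink with $h$ non-light subclasses has at most $2h+1$ subclasses, and $h\ge1$. There are only $2r$ basic elements, so the sum of $h$ over the Shrinks of a phase with $h\ge2$ is $O(r)$.

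Consider a major Shrink with $h=1$. Either its non-light subclass is odd, or it is even and has a basic bud that is not a tip. In both cases some basic element becomes a non-bud element of an even class for the first time in the phase. This happens at most $2r$ times.

A major Expand either undoes a major Shrink, or undoes a minor Shrink with the bud in one of the added lines. In the latter case that line becomes basic and stays so until the Augment, which happens at most $r$ times per phase. An Expand with $k$ subclasses takes $O(k)$ pivots, and an Augment takes $O(r)$. This proves the first claim.

For the second claim, non-bud elements of even classes contribute at most $2r$ per phase. It remains to count the periods during which a basic element is the bud of an odd class. In a minor Expand with a basic bud, $u^*$ is basic and hence lies in $G$. So either $G$ is odd and the period continues, or $G$ is even. Thus a period ends at a major Expand, at the end of the phase, or when the element joins an even class. Each case occurs $O(r^2)$ times. ∎

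### 4.2 Finding a Minimum-Weight Parity Base

*Proof of Theorem 1.1.* We implement Algorithm 1 as follows.

**The matrix.** We use the standard lazy representation $C_0+UV^\top$ (see, e.g., [12]), where $U$ and $V$ have at most $\lceil r^\mu\rceil$ columns. An *access*, which reads or changes one entry, takes $O(r^\mu)$ time. A rank-one *update* appends a column to $U$ and $V$. When they are full, we add $UV^\top$ to $C_0$ in $O(nr^{2\mu+\varepsilon})$ time. So an update takes amortized $O(nr^{\mu+\varepsilon})$ time. A pivot is one update and $O(n)$ accesses.

Shears that involve a bud are deferred. Each element $t$ carries a coefficient $c_t$, and its true vector is the stored one plus $c_t$ times that of its bud. An entry of $C$ is then a combination of at most four stored entries. Hence doing or undoing any shear costs $O(1)$ accesses. Each blossom keeps a list of its shears.

*Flushing* a class applies its coefficients to the stored matrix. This costs one update and $O(n)$ accesses, or only $O(r)$ accesses for a light line. We flush the classes involved in a major step or an Augment. The deferred operations of other classes commute with the pivots. In a minor step, $G$ and the blossom share the bud and the coefficients, so we flush only the added lines. By Lemma 4.2, flushes and pivots take $O(r^2)$ updates and $O(nr^2)$ accesses in total.

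**Classes and the tree.** A class stores its dual value as a linear function of $p(s)$, and its elements inside and outside the core in two search trees ordered by $\pi$. Routes are stored implicitly by the cycle. A minor step changes $O(1)$ items, and a major step rebuilds the data in $O(n\log n)$ time. The outer elements are kept in search trees ordered by $p(u)-p(s)$. By Lemma 3.1, this also finds parents.

A root path has $O(r)$ classes, and at most $r$ classes are blossoms. So finding a cycle, or the next instant of an Expand, takes $O(r\log n)$ time per structural step. In an Expand with $k=O(r)$ subclasses, we carry the vector of $\rho$ separately. We find the path with $O(k^2)$ accesses and a bipartite matching computation in $O(k^{2.5})$ time [6]. By Lemma 4.2 and $\mu\ge1/2$, all this is within the claimed bound.

**Finding tight entries.** A slack decreases only if one element is outer and the other is not inner. We keep two kinds of pointers:

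- for each outer basic $u$ and each unlabeled class, a pointer into the nonbasic elements of the class, treating its bud as a separate list;
- for each non-inner basic $u$, a pointer into the list of all outer nonbasic elements.

Each list has distinct potentials. A pointer indicates the uninspected element of least nonnegative slack to $u$. We keep the pointers in a heap, keyed by the instant at which this slack vanishes. Expand steps come first among ties, and then pairs of outer elements. We inspect the first entry, execute the appropriate step if it is nonzero, and move the pointer on.

Pointers of the first kind are set by binary search when $u$ becomes outer or the class becomes unlabeled. Pointers of the second kind are reset after every structural step. By Lemma 4.2, pointers are set $O(nr^2)$ times.

No tight entry is missed. Indeed, an Expand precedes all inspections at its instant. Apart from the cleared entries, only a tip operation changes entries of slack zero, and it precedes the inspection of the other pairs of $t$.

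While an element is outer, its slack to any other element is nonincreasing, unless the latter is pivoted. So each of its pairs is inspected once, apart from at most one repetition for each setting of a pointer. Nonbasic elements become outer $O(nr)$ times and have $2r$ partners. Basic elements become outer $O(r^2)$ times and have $O(n)$ partners. Each pivot adds $O(n)$ pairs. Hence there are $O(nr^2)$ inspections, and therefore $O(nr^2)$ shears.

**Total.** We use $O(nr^2)$ accesses, $O(r^2)$ updates and $O(nr^2)$ operations on heaps and search trees. The time is $O(nr^{2+\mu+\varepsilon}+nr^2\log n)$. Finally, we obtain $J^*$ by decomposing the routes from the top down. ∎

The weights do not swell. The dual value of a labeled class differs from $\pm p(s)$ by the weight of a bounded vector. It is frozen only at instants of the form $-w(\chi)/2$ or $-\Lambda-w(\delta)$. So all dual values are half-integral combinations of $\Lambda$ and the line weights with bounded coefficients.

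### 4.3 Counting on Weighted Pfaffian Parities

We now recover $\Phi(z)$ for the original weights from the final state. In this subsection, "class" also includes all nested subclasses, with their remembered dual values. Their buds are fixed by $J_{b_H}=J^*\cap H$.

An entry or a shear is *sharp* if the weights of its two elements have equal real parts. For a shear of $H$, the weights are taken at $\check y_H$. A blossom is *flat* if $y_H$ and $\check y_H$ have equal real parts. All other classes are *proper*. In the exterior algebra on the elements, put
$$F_H=\sum f_H(S,J)\Big(\prod_{\ell\in J}z_\ell\Big)e_S,$$
where the sum is over the pairs for which the real parts in (C2) at $y_H$ are equal.

For a matrix with base $D$, let $\langle\cdot\rangle$ be the linear functional that sends $e_S$ to the determinant of the columns $S$, normalized by $\langle e_D\rangle=1$. Taking real parts in (2.2) and (2.3) gives the following.

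- Up to a nonzero constant, $\Phi(z)=\langle\bigwedge_HF_H\rangle$. Here $H$ ranges over the outermost classes, and only the sharp entries of $C$ are kept.
- Let $F'_H$ be obtained by applying the sharp shears of $H$ to the exterior product of the $F_{H_i}$ of its subclasses. Then $F_H=F'_H$ if $H$ is flat. If $H$ is proper, $F_H$ consists of the terms of $F'_H$ with $|S\triangle Z_H|=1$.

Let $\gamma_u$ be contraction by $u$ for basic $u$, and exterior multiplication by $u$ otherwise. Extend this linearly. Define a skew-symmetric form by $M(u',u)=-M(u,u')=C(u,u')$ for basic $u$ and nonbasic $u'$, and by $0$ within each side. Then
$$\langle\gamma_{u_1}\cdots\gamma_{u_{2j}}e_D\rangle=\operatorname{Pf}\big(M(u_i,u_{i'})\big)_{i,i'}, \tag{4.1}$$
because both sides are alternating and, on distinct elements, give the same minor of $C$. For a proper class we can write
$$F_H=(\lambda_H+\gamma_{h_H}\gamma_{b_H})\,e_{Z_H\triangle b_H}, \tag{4.2}$$
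with a scalar $\lambda_H$ and a linear combination $h_H$ of the non-bud elements.

*Proof of Theorem 1.2.* We compute (4.2) from the bottom up, each time up to a nonzero factor independent of $z$. This gives $\Phi(z)$ up to such a factor. A second run with $z$ the incidence vector of $J^*$ determines the factor, since the true value is then $\det A[J^*]$.

The *region* of a proper blossom $H$ consists of $H$ and the flat blossoms reached from it by descending through flat blossoms. Let $H_1,\dots,H_k$ be the proper classes directly below the region.

**Regions made by minor Shrinks only.** All blossoms of the region have the core $Z$ of one class $G$ among the $H_i$, and the other $H_i$ are lines disjoint from $Z$. A shear removes from $S\triangle Z$ one element of $Z$ and one element outside $Z$. In $\bigwedge_iF_{H_i}$, each $S\triangle Z$ contains at most one element of $Z$. Hence the coefficient $g_u$ of $e_{Z\triangle u}$ is unchanged for $u\in E_G$. For an added line $\ell=\{a,\bar a\}$, the coefficient $g_a$ is the sum of $\pm z_\ell\,c\,g_u$ over the sharp shears $(u,\bar a)$ with multiplier $c$. We update $g$ in place, in constant time per shear and line.

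**Other regions.** Form a test matrix on $E_H$ and two new elements $\sigma,\tau$. Put $M(b_H,\sigma)=1$, and let the entries of $\tau$ to $\sigma$ and to the non-bud elements be parameters. All other entries are zero. The two possible sides of $\tau$ are treated in separate runs. Write $F'_H=\mathcal Fe_{Z_H\triangle b_H}$, where $\mathcal F$ is a polynomial in the operators $\gamma_u$. By (4.1),
$$\langle\gamma_\tau\gamma_\sigma\mathcal Fe_D\rangle=\lambda_HM(\tau,\sigma)+M(\tau,h_H), \tag{4.3}$$
since all other terms of $\mathcal F$ contribute zero. So it suffices to compute this linear function of the parameters.

For each blossom of the region, from the top down, undo its sharp shears and pivot to the buds of its subclasses, as in an Expand. These pivots are possible. Indeed, suppose first that all shears are undone. The submatrix on the current blossom has nonnegative slacks by induction, and it keeps them when the dual value is lowered to the floor. The argument of Lemma 3.3 for this submatrix shows that the target set is a minimum base of it. By (F1) and (F2) for real parts, omitting the non-sharp shears does not change its determinant.

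After these operations, (4.3) is a constant multiple of
$$\Big\langle\gamma_\tau\gamma_\sigma\prod_i(\lambda_{H_i}+\gamma_{h_{H_i}}\gamma_{b_{H_i}})\,e_D\Big\rangle .$$
By (4.1), this is the Pfaffian of the matrix of $M$ on $\tau,\sigma,h_{H_1},b_{H_1},\dots,h_{H_k},b_{H_k}$, with $\lambda_{H_i}$ added in position $(h_{H_i},b_{H_i})$. It is linear in the row of $\tau$, and its coefficients are the Pfaffian cofactors of the remaining matrix of odd order.

The final vector of $\tau$ is obtained from the parameters by linear steps, each costing $O(1)$ for a shear and $O(n)$ for a pivot. Applying the transposed steps to the cofactors in reverse order gives all coefficients of (4.3).

The outermost level is treated in the same way. We use the sharp entries of $C$ as the test matrix, omit $\sigma$ and $\tau$, and evaluate one Pfaffian.

**Running time.** By Lemma 4.2, there are $O(r^2)$ regions of the second type. We store each test matrix as in Section 4.2; an all-zero array needs no initialization. Every blossom is expanded once per run. The count in Lemma 4.2 applies again, since at most $r$ lines become basic. So these operations take $O(nr^2)$ accesses and $O(r^2)$ updates.

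The entries between different $H_i$ number $O(nr)$ over all regions. The values $M(h_{H_i},b_{H_i})$ and the vector of $\sigma$ take $O(n)$ accesses per region.

Suppose that $k_1$ of the $H_i$ are non-light and $k_2$ are light. The light ones have $\lambda_{H_i}=1$ and no entries among themselves, so we eliminate them first. Gaussian elimination then finds the cofactors in $O(k_1^3+k_2k_1^2)$ time. Over all regions, $\sum(k_1-1)\le r$ and $\sum k_2\le n$. Hence these computations take $O(nr^2)$ time.

Finally, if $(A,L)$ is Pfaffian, the number of minimum-weight parity bases equals $\Phi(\mathbf 1)/\det A[J^*]$ over $\mathbb K$. ∎

## Appendix: The Conjecture of Matoya–Oki

Suppose that a minimum-weight parity base of a Pfaffian parity has been pivoted to the identity matrix. Put
$$Q(\theta)=\sum_{\ell=\{a,\bar a\}}\theta^{w(\ell)}(a\bar a^\top-\bar aa^\top).$$
Let $\hat\delta$ be the maximum weight of a perfect matching in the support graph of $Q$, where an edge has the degree of its entry as its weight. The final remark of [9] conjectures that the coefficient of $\theta^{\hat\delta}$ in $\operatorname{Pf}Q(\theta)$ is the number of minimum-weight parity bases.

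Take the lines $\{e_1,e_2\}$ and $\{e_3,e_4\}$ of weight $0$, and the line $\{e_1+e_2,\ e_3+e_4\}$ of weight $\eta$. The first two form the only parity base, so the parity is Pfaffian. We have $Q_{12}=Q_{34}=1$ and $Q_{13}=Q_{14}=Q_{23}=Q_{24}=\theta^\eta$. Hence
$$\operatorname{Pf}Q=1-\theta^{2\eta}+\theta^{2\eta}=1.$$
For $\eta=1$ we get $\hat\delta=2$, and the coefficient is $0$ instead of $1$. The choice $\eta=-1$ refutes the variant that uses minimum-weight matchings and lowest degrees.

## References

1. P. M. Camerini, G. Galbiati, and F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *J. Algorithms*, 13:258–273, 1992.
2. H. Y. Cheung, L. C. Lau, and K. M. Leung. Algebraic algorithms for linear matroid parity problems. *ACM Trans. Algorithms*, 10(3), 2014.
3. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards*, 69B:125–130, 1965.
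4. H. N. Gabow and M. Stallmann. An augmenting path algorithm for linear matroid parity. *Combinatorica*, 6(2):123–150, 1986.
5. K. Hamada and S. Iwata. A shortest augmenting path algorithm for linear matroid parity. arXiv:2610.03030, 2026.
6. J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM J. Comput.*, 2(4):225–231, 1973.
7. S. Iwata and Y. Kobayashi. A weighted linear matroid parity algorithm. In *Proc. STOC*, pages 264–276, 2017. arXiv:1905.13371.
8. F. Le Gall and F. Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith–Winograd tensor. In *Proc. SODA*, 2018. arXiv:1708.05622.
9. K. Matoya and T. Oki. Pfaffian pairs and parities: Counting on linear matroid intersection and parity problems. arXiv:1912.00620, 2019.
10. K. Murota. Computing the degree of determinants via combinatorial relaxation. *SIAM J. Comput.*, 24(4):765–796, 1995.
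11. G. Pap. Weighted linear matroid matching. In *Proc. 8th Japanese–Hungarian Symposium on Discrete Mathematics and Its Applications*, 2013.
12. P. Sankowski. Dynamic transitive closure via dynamic matrix inverse. In *Proc. FOCS*, pages 509–517, 2004.
13. K. P. Webb. *Counting Bases*. PhD thesis, University of Waterloo, 2004.
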